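\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks
\begin{document}

\title{The critical rank for counting tensor rank decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Obster and Sasakura expressed the average volume of the rank-$R$ decompositions near a unit tensor by a hypergeometric function. Their formula assumes that a partition function $G_R$ is finite. We remove this assumption: for every rank, the volume divided by the regularised partition function converges to a hypergeometric expression governed by one exponent $\beta$. Our main result is the exact value of $\beta$, and the exact range in which $G_R$ is finite, for symmetric tensors of degree three in every dimension $N$ and for every weight $w\le N/3$ of the measure. In particular, the matrix model associated with the canonical tensor model converges without a regulator if and only if $R\le N(N+1)/2+1$. This disproves the conjectured formula for the critical rank. We also solve the case $w=1$ for non-symmetric tensors of every degree.
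\end{abstract}

\section{Introduction}
The canonical tensor model (CTM) describes quantum gravity by a conjugate pair of real symmetric tensors of degree three~\cite{CTM}. One reads off a geometry from such a tensor by writing it as a sum of $R$ rank-one terms and regarding each term as a point~\cite{KOS}. In practice the decomposition is only approximate, so one would like to know how many decompositions lie near a given tensor.

Obster and Sasakura~\cite{OS} measured this by an averaged volume $\mathcal Z_R(\Delta)$ and found a closed formula for it. The formula is conditional on the finiteness of an integral $G_R$, which they proved for $R=1$. From Monte Carlo data they conjectured that $G_R$ is finite up to $R_c=N_Q/w$, where $N_Q$ is the dimension of the tensor space and $w$ is a parameter of the measure. Two questions remained:
\begin{itemize}
\item For which ranks is $G_R$ finite?
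\item What replaces the formula when it is not?
\end{itemize}
We answer the second question for all parameters. We answer the first for symmetric tensors of degree three with $w\le N/3$. There $G_R$ is finite if and only if
\begin{equation}\label{eq:criterion}
(3w-N+j)\,R<j\,(R_0+j)\quad\text{for all }j=1,\dots,N,\qquad R_0:=\frac{N(N+1)}2+1,
\end{equation}
and we also find its exponent of divergence at every larger rank.

The endpoint $w=N/3$ is the matrix model of~\cite{LS,ST,Phases}, and there \eqref{eq:criterion} reads $R\le R_0$. Convergence of this model had been shown for $R=2$~\cite[Appendix B]{ST}. Its critical rank had been estimated as $(N+1)(N+2)/2$ by a leading-order calculation~\cite{LS,ST}, and as $(N+1)(N+2)/2-N+2$ by simulations~\cite{Phases}.

Related questions occur in two other fields. The exponent we compute is a real log canonical threshold, which up to a factor two is called a learning coefficient in statistics~\cite{Wat}. It is known for products of two matrices~\cite{AW}, and upper bounds have been given for non-symmetric tensor decompositions~\cite{YW}. In harmonic analysis, Tarry's problem concerns the moments of similar oscillatory integrals~\cite{BGZZ,BS}. Our lower bound on volumes uses the idea of rotating thin slabs, which also appears there. Our upper bound uses the broad--narrow method of Bourgain and Guth~\cite{BG}, together with a Jacobian estimate of the type in~\cite{GHS}. The main new ingredient is an integrability theorem for this Jacobian, Lemma~\ref{lem:jac}.

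Section~\ref{sec:volume} fixes the definitions, and Section~\ref{sec:formula} derives the volume formula for arbitrary rank. Section~\ref{sec:conv} contains the main result. In Section~\ref{sec:compare} we compare it with the earlier estimates, and we conclude in Section~\ref{sec:concl}. The lemmas are proved in Appendix~\ref{app:lemmas}, and the standard results we use are stated in Appendix~\ref{app:standard}.

\section{Volumes of decompositions and their exponent}\label{sec:volume}
Let $N,K\ge2$ and $w>0$. Following~\cite{OS}, a symmetric decomposition and its measure are
\[
\Phi=\sum_{i=1}^R\lambda_i\,(\phi^i)^{\otimes K},\qquad
\dd\Phi_w=\prod_{i=1}^R|\lambda_i|^{w-1}\dd\lambda_i\,\dd\phi^i ,
\]
with $\lambda_i\in\mathbb R$ and $\phi^i$ on the unit hemisphere in $\mathbb R^N$. Here $N_Q=\binom{N+K-1}{K}$. For generic (non-symmetric) tensors each term is a product of $K$ independent unit vectors, and $N_Q=N^K$.

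Let $h_\Delta(\|\Phi\|)$ be the fraction of unit tensors $Q$ with $\|Q-\Phi\|^2\le\Delta$. The regularised quantities of~\cite{OS} are
\begin{align*}
G_R(\epsilon)&=\int\dd\Phi_w\,\e^{-\|\Phi\|^2-\epsilon|\lambda|^2},\\
\mathcal Z_R(\Delta;\epsilon)&=\int\dd\Phi_w\,h_\Delta(\|\Phi\|)\,\e^{-\epsilon|\lambda|^2},\\
\mathcal C_R(\Delta;\epsilon)&=\int\dd\Phi_w\,\Theta(\Delta-\|\Phi\|^2)\,\e^{-\epsilon|\lambda|^2}.
\end{align*}
Put $G_R=\lim_{\epsilon\to0^+}G_R(\epsilon)$. Throughout, $C$ denotes a positive constant that may change from line to line. Restricting to $|\lambda_{R+1}|\le1$ and rescaling gives $G_R\le C\,G_{R+1}$. So $G_R$ is finite exactly up to some critical rank $R_c$.

Write $\dd\Phi_w=u^{wR-1}\dd u\,\dd\omega$, where $u=|\lambda|$ and $\omega$ is a finite measure on the compact set $\Sigma=\{|\lambda|=1\}$. We define
\[
\beta_\Sigma=\sup\Big\{c:\int_\Sigma\|\Phi\|^{-c}\,\dd\omega<\infty\Big\},\qquad
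\beta=\min(wR,\beta_\Sigma).
\]

For symmetric tensors with $K=3$ we also use the vectors $\rho_i=\lambda_i^{1/3}\phi^i\in\mathbb R^N$. Then
\begin{equation}\label{eq:rho}
\dd\Phi_w=3^R\prod_i|\rho_i|^{3w-N}\dd\rho_i,\qquad \Phi_\alpha=\sum_i\rho_i^\alpha ,
\end{equation}
where $\alpha$ runs over the exponents of the cubic monomials in $N$ variables. For $w=N/3$ this is Lebesgue measure, and $G_R(\epsilon)$ is the matrix model of~\cite{Phases} up to a constant. We shall often use
\[
M:=\sum_\alpha\alpha_i=\binom{N+2}{2}=R_0+N=\frac{3N_Q}{N}.
\]

\section{Derivation of the volume formula for arbitrary rank}\label{sec:formula}
The first result needs no assumption on $G_R$. It holds for both symmetric and generic tensors.

\begin{proposition}\label{prop:formula}
$G_R$ is finite if and only if $\beta_\Sigma>wR$. In all cases there is an integer $\nu\ge0$ such that
\begin{equation}\label{eq:asym}
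G_R(\epsilon)\sim C\,\epsilon^{-(wR-\beta)/2}\,(\log1/\epsilon)^{\nu}\qquad(\epsilon\to0^+).
\end{equation}
Moreover $\mathcal C_R(\Delta;\epsilon)/G_R(\epsilon)\to\Delta^{\beta/2}/\Gamma(\frac\beta2+1)$, and
\begin{equation}\label{eq:Z}
\lim_{\epsilon\to0^+}\frac{\mathcal Z_R(\Delta;\epsilon)}{G_R(\epsilon)}
=\frac{2}{\Gamma(\frac\beta2)}
\begin{cases}
\frac1{N_Q}\Delta^{\frac{N_Q}2}\,{}_2F_1\big(1-\frac\beta2,\frac{N_Q-\beta}2;1+\frac{N_Q}2;\Delta\big),&\Delta\le1,\\[3pt]
\frac1\beta\Delta^{\frac\beta2}\,{}_2F_1\big(-\frac\beta2,\frac{N_Q-\beta}2;\frac{N_Q}2;\frac1\Delta\big),&\Delta\ge1.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step one}: the growth of $G_R(\epsilon)$. Integrating over $u$ gives
\[
G_R(\epsilon)=\tfrac12\Gamma(\tfrac{wR}2)\int_\Sigma(\|\Phi\|^2+\epsilon)^{-wR/2}\,\dd\omega .
\]
If $\Phi$ has no zero on $\Sigma$, this converges and $\beta_\Sigma=\infty$. Otherwise (S2) of Appendix~\ref{app:standard} gives $\omega(\|\Phi\|\le t)\sim Ct^{\beta_\Sigma}(\log1/t)^{n-1}$ for some $n\ge1$. Integration by parts now yields three cases. For $\beta_\Sigma>wR$ the limit is finite. For $\beta_\Sigma=wR$ we get \eqref{eq:asym} with $\nu=n$, and for $\beta_\Sigma<wR$ we get it with $\nu=n-1$.

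{\bf Step two}: the limiting distribution. Let $m_\epsilon$ be the distribution of $\|\Phi\|^2$ under the measure $\e^{-\epsilon|\lambda|^2}\dd\Phi_w/G_R(\epsilon)$. By scaling and \eqref{eq:asym}, its Laplace transform satisfies
\[
\int\e^{-\gamma x}\,\dd m_\epsilon(x)=\gamma^{-wR/2}\,\frac{G_R(\epsilon/\gamma)}{G_R(\epsilon)}\longrightarrow\gamma^{-\beta/2}.
\]
The continuity theorem~\cite[XIII.1]{Feller} shows that $m_\epsilon$ converges on bounded intervals to $x^{\beta/2-1}\dd x/\Gamma(\beta/2)$. This gives the limit for $\mathcal C_R$. The function $h_\Delta$ is bounded, has bounded support and is continuous away from zero. Hence the left side of \eqref{eq:Z} equals
\[
\frac2{\Gamma(\beta/2)}\int_0^\infty h_\Delta(r)\,r^{\beta-1}\dd r .
\]

{\bf Step three}: the closed form. This integral is $\mathcal Z_1(\Delta)/G_1$ for the weight $w=\beta$. For $1\le\beta<N_Q$, it is evaluated in~\cite[Proposition 2]{OS} as the right side of \eqref{eq:Z}. Both sides are analytic for ${\rm Re}\,\beta>0$, so they agree for all $\beta>0$.
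\end{proof}

When $G_R$ is finite, $\beta=wR$ and we recover the formula of~\cite{OS}. What is left, and is much harder, is to compute $\beta$.

\section{Convergence and the critical rank}\label{sec:conv}
Until Proposition~\ref{prop:generic} the tensors are symmetric and $K=3$. Define
\begin{equation}\label{eq:D}
D=\max_{1\le j\le N}j\,(R-R_0-j),\qquad \beta_*=\frac{NR-D}{3}.
\end{equation}
Condition \eqref{eq:criterion} says that $wR<\beta_*$.

We prove convergence over the $p$-adic numbers first, because there an intersection of slabs is again a lattice. Resolution of singularities then transfers the result to $\mathbb R$. Over $\mathbb Q_p$ we use maximum norms, give $\mathbb Z_p$ measure one, and fix an additive character $\psi$ with kernel $\mathbb Z_p$. Let $V$ be the space of cubic forms $P=\sum P_\alpha z^\alpha$, let $V_0\subset V$ be the integral forms, and put
\[
\widehat f(P)=\int_{\mathbb Q_p^N}f(\rho)\,\psi(P(\rho))\,\dd\rho .
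\]

Let $s=\lceil N(N+1)/4\rceil$ for $N\ne3$, and $s=4$ for $N=3$. Then $R\ge R_0$ implies $R\ge2s$, except for $(N,R)=(3,7)$. Let $J$ be the tuple of $N_Q\times N_Q$ minors of the Jacobian matrix of
\[
(x_1,\dots,x_s)\longmapsto\Big(\sum_ix_i^\alpha\Big)_\alpha .
\]
The transpose of this matrix is the map $P\mapsto(\nabla P(x_i))_i$. By (S4), $J$ is not identically zero.

Let $\mathcal B\subset(\mathbb C^N)^s$ be the non-klt locus of $\|J\|^{-1}$, as defined in (S1), and fix integer polynomials that cut it out. We call a tuple in $(\mathbb F_p^N)^s$ \emph{good} if one of these polynomials is nonzero at it.

\begin{proposition}\label{prop:padic}
Let $R\ge R_0$ and $\eta>0$. For every sufficiently large prime $p$ there is a constant $C_p$ with the following property. If $k\ge0$, $|f|\le1$, and $f$ is supported on $\|\rho\|=p^k$, then
\[
\int_{V_0}|\widehat f(P)|^R\,\dd P\le C_p\,p^{k(D+\eta)} .
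\]
\end{proposition}

\begin{proof}
We assume $(N,R)\ne(3,7)$ until the last step.

{\bf Step one}: reduction to good tuples. Every lattice $L\subset L_0:=p^{-k}\mathbb Z_p^N$ has the form
\[
L=\bigoplus_ip^{-a_i}\mathbb Z_p\,e_i,\qquad k\ge a_1\ge\dots\ge a_N,
\]
for some basis $(e_i)$ of $\mathbb Z_p^N$. Fix such a basis for each $L$. It identifies $L$ with $\mathbb Z_p^N$ and $L/pL$ with $\mathbb F_p^N$. Put $\ell(L)=\sum_i(k-a_i)$ and
\[
B_L(P)=\max_{(\tau_1,\dots,\tau_s)\text{ good}}\ \min_i\big|\widehat{f1_{\tau_i}}(P)\big| ,
\]
where the $\tau_i$ are cosets of $pL$ in $L$. Note that $B_L=0$ unless $a_1=k$.

Fix $P$. No good tuple can be formed from the cosets $\tau$ with $|\widehat{f1_\tau}(P)|>B_L(P)$. By Lemmas~\ref{lem:jac} and~\ref{lem:cover}, these cosets lie in a union of $m$ proper subspaces of $L/pL$, where $m$ is independent of $p$. Inclusion and exclusion on this union gives
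\[
|\widehat{f1_L}(P)|\le p^NB_L(P)+2^m\max_{pL\subset L'\subsetneq L}|\widehat{f1_{L'}}(P)| .
\]
We iterate this, starting from $L_0$. The lattice reached after $n$ steps has $\ell\ge n$, so the remainder is at most $2^{mn}p^{Nk-n}$. For $p>2^m$ it tends to zero, and we obtain
\begin{equation}\label{eq:broad}
|\widehat f(P)|\le2p^N\sup_L2^{(m+1)\ell(L)}B_L(P).
\end{equation}

{\bf Step two}: one lattice. In the coordinates of $L$, the set $V_0$ becomes the box $\{|P_\alpha|\le p^{a\cdot\alpha}\}$. The function $B_L$ becomes $p^{\sum a_i}B'$, where $B'$ is the same function for the lattice $\mathbb Z_p^N$ and a rescaled $f$. We have $B'\le1$ and $R\ge2s$, so Lemma~\ref{lem:L2} gives $\int_V(B')^R\le C_p$.

Now $B'$ is periodic under the unit box. Its averages over $\{|P_\alpha|\le p^{a\cdot\alpha}\}$ and over $\{|P_\alpha|\le p^{(a\cdot\alpha)_+}\}$ are therefore equal, where $x_+=\max(x,0)$. Hence
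\begin{equation}\label{eq:one}
\int_{V_0}B_L^R\,\dd P\le C_p\,p^{R\sum_ia_i-\sum_\alpha(a\cdot\alpha)_+}.
\end{equation}

{\bf Step three}: the sum over lattices. The lattices with given $a$ form one orbit of $GL_N(\mathbb Z_p)$. The stabiliser is defined by $|g_{ji}|\le p^{a_j-a_i}$ for $i<j$, so there are at most $C_p\,p^{\sum_{i<j}(a_i-a_j)}$ of them. Replacing the supremum in \eqref{eq:broad} by a sum of $R$-th powers, we find
\[
\int_{V_0}|\widehat f|^R\,\dd P\le C_p\sum_{a:\,a_1=k}2^{(m+1)R\ell}\,p^{-F(a)},
\]
where
\begin{equation}\label{eq:F}
F(a)=\sum_\alpha(a\cdot\alpha)_+-\sum_i(R+N+1-2i)\,a_i .
\end{equation}
Lemma~\ref{lem:ineq} gives $F(a)\ge-Dk$. Dropping the first sum in \eqref{eq:F} gives $F(a)\ge-NRk+\ell$, because $R\ge N$. A convex combination of the two bounds gives $F(a)\ge-(D+\eta)k+\theta\ell$, with $\theta>0$ independent of $p$. The sum over $a_2,\dots,a_N$ is then bounded uniformly in $k$ as soon as $p^\theta>2^{(m+1)R}$.

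{\bf Step four}: the case $(N,R)=(3,7)$. Here we take $s=3$. We let $\mathcal B$ be the zero set of the $9\times9$ Jacobian determinant of all the monomials except $z_3^3$.

The only cubic singular at three independent points is the triangle through them. Its coefficient of $z_3^3$ is nonzero unless $(0,0,1)$ lies on a side. So $\mathcal B$ contains no $Y^3$ with $Y$ irreducible and spanning $\mathbb C^3$, and Lemma~\ref{lem:cover} applies.

The proof of Lemma~\ref{lem:L2} bounds the integral of $(B')^6$ over these nine coefficients, uniformly in the tenth. Integrating over the tenth costs a factor $p^{3(a_3)_+}$ in \eqref{eq:one}. Thus $F$ is replaced by $F'=F-3(a_3)_+$. For $a_3\ge0$ we have $F=a_1+3a_2+5a_3$, so $F'\ge k=-Dk$. For $a_3<0$ we have $F'=F$. Also $F'\ge-(NR+3)k+\ell$, and step three goes through.
\end{proof}

We can now prove the main result.

\begin{proposition}\label{prop:main}
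For symmetric tensors with $K=3$, $N\ge2$ and $0<w\le N/3$, the integral $G_R$ is finite if and only if \eqref{eq:criterion} holds. For every $R$,
\[
\beta=\min\Big(wR,\ \frac{NR-D}{3}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rho} and homogeneity, $\int_\Sigma\|\Phi\|^{-c}\dd\omega$ is finite exactly when
\begin{equation}\label{eq:integrand}
\|\Phi\|^{-c}\prod_i\|\rho_i\|^{3w-N}
\end{equation}
is locally integrable on $\mathbb R^{NR}\setminus\{0\}$.

{\bf Step one}: \eqref{eq:integrand} is locally integrable there if $R\ge R_0$, $0<c\le wR$ and $c<\beta_*$.

By (S1) it suffices to show that its integral $I$ over the $p$-adic sphere $\|\rho\|=1$ is finite for all large $p$. Let $\mu=\|\rho\|^{3w-N}\dd\rho$ on $\mathbb Q_p^N$. Let $\mu_0$ be its restriction to the unit ball, and $\mu_k$ its restriction to $\|\rho\|=p^k$ for $k\ge1$. Choose $\eta<3(\beta_*-c)$. Proposition~\ref{prop:padic} gives
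\[
\|\widehat\mu_k\|_{L^R(V_0)}^R\le C_p\,p^{k(3wR-3\beta_*+\eta)},
\]
and this also holds for $k=0$, since $\mu_0$ is finite. By scaling,
\begin{align*}
I&\le C_p\sum_{k\ge0}p^{3ck}\,\mu^{\otimes R}\big(\|\rho\|=1,\ \|\Phi\|\le p^{-3k}\big)\\
&=C_p\sum_{k\ge0}p^{-3k(wR-c)}\,\mu^{\otimes R}\big(\|\rho\|=p^k,\ \|\Phi\|\le1\big).
\end{align*}
The indicator of $\|\Phi\|\le1$ equals $\int_{V_0}\psi(\sum_iP(\rho_i))\,\dd P$. Split each $\rho_i$ into shells $k_i$, so that $k=\max k_i\ge\frac1R\sum k_i$. Since $c\le wR$, H\"older's inequality gives
\[
I\le C_p\Big(\sum_{k\ge0}p^{-3k(wR-c)/R}\,\|\widehat\mu_k\|_{L^R(V_0)}\Big)^R
\le C_p\Big(\sum_{k\ge0}p^{k(3c-3\beta_*+\eta)/R}\Big)^R<\infty .
\]

{\bf Step two}: $\beta_\Sigma\le\beta_*$ if $R>R_0$.

Here $R\ge2s$. Choose real vectors $x_1,\dots,x_s$ that span $\mathbb R^N$ and have $J(x)\ne0$. At the point $(x,-x,0,\dots,0)$ the map $\Phi$ vanishes and is a submersion. Let $U$ be a small neighbourhood of this point.

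Fix $1\le j\le N$ and write each vector as $(u,y)\in\mathbb R^j\times\mathbb R^{N-j}$. Let $n_\alpha$ be the degree of the monomial $\alpha$ in $y$. For small $\delta$, the part of $U$ where $|\Phi_\alpha|\le\delta^{3-n_\alpha}$ for all $\alpha$ has volume at least
\[
C\delta^{3N_Q-(N-j)M}=C\delta^{jM}.
\]
Apply $(u,y)\mapsto(u,\delta y+Bu)$ to all $R$ vectors, where $B$ is a matrix with $\|B\|\le1$. This multiplies the volume by $\delta^{(N-j)R}$, and on the image $\|\Phi\|=O(\delta^3)$.

The $u$-components span $\mathbb R^j$ uniformly on $U$. So two such images are disjoint once their matrices differ by a large multiple of $\delta$. This gives at least $C\delta^{-j(N-j)}$ disjoint images, all inside a fixed compact set that avoids the origin. Their total volume is at least
\[
C\delta^{jM+(N-j)(R-j)}=C\delta^{NR-j(R-R_0-j)} .
\]
The weight $\prod\|\rho_i\|^{3w-N}$ is bounded below on this compact set. Taking the best $j$, we see that \eqref{eq:integrand} is not integrable there for any $c>\beta_*$.

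{\bf Step three}: conclusion. If $R\ge R_0$ and $wR<\beta_*$, step one with $c=wR$ shows that $G_R$ is finite. This includes $R=R_0$, where $D=-1$. For $R<R_0$, we have $D<0$, so \eqref{eq:criterion} holds, and $G_R\le CG_{R_0}$ is finite. Finally, if $wR\ge\beta_*$ then $R>R_0$, and the two steps give $\beta_\Sigma=\beta_*$. In that case $G_R$ is infinite by Proposition~\ref{prop:formula}.
\end{proof}

Generic tensors with $w=1$ are much simpler, because the relevant integral is linear in each vector.

\begin{proposition}\label{prop:generic}
For generic tensors with $w=1$ and any $N,K\ge2$, we have $R_c=N_Q-1$ and $\beta=\min(R,N_Q)$.
\end{proposition}

\begin{proof}
Write $\e^{-\|\Phi\|^2}$ as a Gaussian Fourier integral over tensors $P$. For each $i$, integrate over $\lambda_i$ and then over the last unit vector. With $v=P(\phi^{(1)},\dots,\phi^{(K-1)},\cdot)\in\mathbb R^N$, this gives, up to factors bounded above and below,
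\[
G_R(\epsilon)\asymp\int\dd P\,\e^{-\|P\|^2/4}\Big(\int\frac{\dd\phi^{(1)}\cdots\dd\phi^{(K-1)}}{\max(|v|,\sqrt\epsilon)}\Big)^R .
\]
Since $|v|\le\|P\|$, the integral diverges for $R\ge N_Q$, and $\beta\le N_Q$.

For the upper bound let $g(P)=\int|v|^{-1}$, which is homogeneous of degree $-1$. We claim that $g\in L^r$ on the sphere $\|P\|=1$ for every $r\ge1$. Let $q_t(P)$ be the measure of $\{|v|\le t\}$, so that $g=\int_0^\infty q_t\,t^{-2}\dd t$.

For $0<\theta<1$ and any linear map $B$ we have $\int|B\phi|^{-\theta}\dd\phi\le C\|B\|^{-\theta}$. Using this $K-1$ times gives $q_t\le Ct^\theta$ on the sphere. For fixed unit vectors, $v$ is an orthogonal projection of $P$, so $\|q_t\|_{L^1}\le Ct^N$. Therefore
\[
\|q_t\|_{L^r}\le Ct^{\theta(1-1/r)+N/r}.
\]
The exponent exceeds one when $\theta$ is close to one, which proves the claim.

It follows that $G_R(\epsilon)\le C\epsilon^{(r-R)/2}$ whenever $1\le r\le R$ and $r<N_Q$. This gives finiteness for $R<N_Q$, and $\beta\ge\min(R,N_Q)$.
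\end{proof}

\section{Evaluation and comparison}\label{sec:compare}
We now evaluate the results in the cases studied earlier. All numerical estimates quoted here are taken from the cited papers.

For the matrix model, $w=N/3$, we find $R_c=R_0=(N+1)(N+2)/2-N$. This is smaller by $N$ than the conjectured $N_Q/w$. Above $R_c$ the partition function grows as $\epsilon^{-D/6}$ times a power of a logarithm, where
\[
D=\begin{cases}\lfloor(R-R_0)^2/4\rfloor,&R_0<R\le R_0+2N,\\ N(R-R_0-N),&R\ge R_0+2N.\end{cases}
\]
So the divergence is logarithmic at $R_0+1$ and first becomes a power at $R_0+2$. The latter is exactly the transition point fitted to the simulations in~\cite{Phases}. The optimal $j$ in \eqref{eq:D} is the dimension of the subspace around which the vectors of step two cluster. It rises from $1$ to $N$ as $R$ increases, which is consistent with the cascade of symmetry breaking reported there.

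For symmetric tensors with $K=3$ and $w=1$, condition \eqref{eq:criterion} gives $R_c=7$ for $N=3$, and $R_c=N_Q-1$ for $N\ge4$. Table~\ref{tab} compares these with the earlier values. For $N\ge4$, as for generic tensors, the divergence at $R=N_Q$ is only logarithmic.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$w=1$} & \multicolumn{2}{c|}{$w=N/3$}\\
$N$ & reported in~\cite{OS} & exact & conjectured in~\cite{OS} & exact\\
\hline
3 & 10 & 7 & 10 & 7\\
4 & 20 & 19 & 15 & 11\\
5 & 35 & 34 & 21 & 16\\
\hline
\end{tabular}
\caption{The critical rank for symmetric tensors of degree three.}\label{tab}
\end{table}

The conjecture does survive for smaller weights, with a strict inequality. The condition $j=N$ in \eqref{eq:criterion} is $wR<N_Q$. It implies all the others when $3w\le NM/(N+M-1)$, and in particular when $w\le(N-2)/3$.

For large weights it fails in every degree. Take symmetric tensors with $R=2$, and let $\vartheta$ be the angle between the two vectors. Near its zeros on $\Sigma$ we have $\|\Phi\|^2\asymp(\lambda_1+\lambda_2)^2+\vartheta^2$, so $\beta_\Sigma=N$. Hence $R_c=1$ whenever $w\ge N/2$. This accounts for the exception $N=2$, $w=1$ noticed in~\cite{OS}.

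Finally, it was suggested in~\cite{OS} that $\mathcal Z_R/\mathcal C_R$ stays finite beyond $R_c$. Proposition~\ref{prop:formula} proves this. The limit is given by their expression with $wR$ replaced by $\beta$. The replacement changes nothing when the divergence is logarithmic, as in their example $N=R=2$. When $\beta=N_Q$ the ratio is identically one. In the range of Proposition~\ref{prop:main}, this happens for all large $R$.

\section{Conclusions and discussions}\label{sec:concl}
The average volume formula holds at every rank, once it is normalised by $G_R(\epsilon)$ and written in terms of $\beta$. We have computed $\beta$ for the tensors of the CTM, for all $N$, all $R$ and all $w\le N/3$. In particular, the critical rank of the matrix model is $N(N+1)/2+1$. Its exponents come from decompositions that collapse onto linear subspaces. Lemma~\ref{lem:jac} is what rules out a larger contribution from curved subvarieties.

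Several cases remain open. We have not computed the power $\nu$ of the logarithm, or the critical rank for $N/3<w<N/2$. For symmetric tensors of degree $K\ge4$ and $w=N/K$, the analogue of our result would be $R_c=\binom{N+K-1}{N}-N$. We do not prove this, since Lemma~\ref{lem:jac} uses the fact that the Hessian of a cubic is linear.

\appendix
\section{Lemmas}\label{app:lemmas}
We keep the notation of Section~\ref{sec:conv}. A subvariety of $\mathbb C^N$ is called \emph{spanning} if it lies in no proper linear subspace.

\begin{lemma}\label{lem:jac}
If $Y\subset\mathbb C^N$ is irreducible and spanning, then $Y^s\not\subset\mathcal B$.
\end{lemma}

\begin{proof}
At a general point of $Y^s$, any $N$ of the vectors are independent.

Suppose first that $N=2,3,4$, so that $s=2,4,5$. Take the first $N$ vectors along the coordinate axes. A cubic singular at these contains only squarefree monomials, so it is zero for $N=2$. For $N=3,4$ we may take the last vector to be $(1,\dots,1)$. The cubic $z_1z_2z_3$ is not singular there. The cubic $\sum_ic_i\prod_{k\ne i}z_k$ in four variables is singular there only if $\sum_{i\ne j}c_i=0$ for all $j$, that is, only if it is zero. So $J\ne0$ at this point, which therefore lies outside $\mathcal B$.

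Now let $N\ge5$. Then
\begin{equation}\label{eq:s}
s\ge N+2,\qquad s>\frac{(3N+4)^2}{48}.
\end{equation}
The second inequality reads $8>361/48$ for $N=5$, and follows from $3N^2-12N-16>0$ for $N\ge6$. We assume $Y^s\subset\mathcal B$ and derive a contradiction.

{\bf Step one}: a symmetric divisor. We find a divisor $E$ over $X=(\mathbb C^N)^s$ that is invariant under permutations of the vectors, has centre containing $Y^s$, and satisfies $A(E)\le\ord_EJ$. This is the standard equivariant tie-breaking argument; compare~\cite[Appendix A]{HJL}.

Take a projective $S_s$-equivariant log resolution $\pi:X'\to X$ of $J$, with divisors $E_i$. After blowing up strata, distinct divisors in one orbit are disjoint. Remove from $X$ those $\pi(E_i)$ that do not contain $Y^s$. Put $A_i=A(E_i)$ and $n_i=\ord_{E_i}J$. By assumption $\min A_i/n_i\le1$.

The divisor $-\sum n_iE_i$ is $\pi$-nef, and there is an invariant effective exceptional divisor whose negative is $\pi$-ample. So we can perturb the $n_i$ slightly to invariant positive rationals $n_i'$ with two properties. First, $-\sum n_i'E_i$ is $\pi$-ample. Second, $c=\min A_i/n_i'$ is attained on a single orbit, whose members satisfy $A_i\le n_i$.

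The divisor $\Xi=\sum(cn_i'-A_i+1)E_i$ satisfies the hypotheses of (S3). Its components with coefficient at least one are exactly that orbit. They are disjoint, and each meets the fibre over a point of $Y^s$. By (S3) the orbit is a single divisor $E$.

{\bf Step two}: a lattice of derivations. Put $|\cdot|=\e^{-\ord_E}$ on $\mathbb C(X)$, and let $\mathcal O$ be the valuation ring. The centre of $E$ contains $Y^s$, so any $N$ of the vectors $x_i$ form a basis of $\mathcal O^N$. By the volume of an $\mathcal O$-lattice we mean the absolute value of the determinant of a basis.

The cubics $P$ over $\mathbb C(X)$ with $\|\nabla P(x_i)\|\le1$ for all $i$ form a lattice $\Lambda$. By the Smith normal form, its volume is $\e^{\ord_EJ}>1$. Choose a basis $(P_k)$ of $\Lambda$, adjoin indeterminates $u_k$, and put $P=\sum u_kP_k$.

Extend $|\cdot|$ to $\mathbb C(X)(u)=\mathbb C(x,P)$ by taking the largest coefficient of a polynomial in $u$. This is the valuation of $E\times\mathbb C^{N_Q}$. It does not depend on the basis of $\Lambda$. It is therefore invariant under permuting the $x_i$ while fixing the coefficients of $P$. We have $\|\nabla P(x_i)\|\le1$ and $\|P\|>1$. From now on $\mathcal O$ denotes the larger valuation ring.

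Let $\mathcal D$ be the lattice of derivations $\xi$ of this field with $|\xi f|\le|f|$ for all $f$. If $t,y_1,y_2,\dots$ are local coordinates with $E=\{t=0\}$, then $\mathcal D$ has the basis $t\partial_t,\ \partial_{y_i},\ \partial_{u_k}$. In the coordinates $(\xi x,\xi P)$ this basis is block triangular. Hence
\begin{equation}\label{eq:vol}
{\rm vol}\,\mathcal D=\e^{-A(E)}\,{\rm vol}\,\Lambda\ge1 .
\end{equation}

{\bf Step three}: minors of the Hessians. View $P$ as a symmetric trilinear form, and let $H_a=P(x_a,\cdot,\cdot)$. It is nondegenerate, since the coefficients of $P$ are algebraically independent over $\mathbb C(X)$. Let $\sigma_1\ge\dots\ge\sigma_N$ be the absolute values of its elementary divisors. Then $\delta_k=\sigma_1\cdots\sigma_k$ is the largest absolute value of a $k\times k$ minor. By symmetry these numbers do not depend on $a$. Since $\|P\|>1$, we have $\sigma_1>1$.

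Consider the symmetric matrix $W=(H_a(x_i,x_j))_{i,j\ne a}$. Its largest $k\times k$ minor also has size $\delta_k$. By symmetry, all its principal $k\times k$ minors have a common size $\pi_k$. Likewise, all those whose row and column sets differ in exactly one index have a common size $\pi_k'$. We claim that
\begin{equation}\label{eq:minors}
\pi_k'=\delta_k\qquad(1\le k\le N-2).
\end{equation}

First, $\pi_k\le\pi_k'$ for $k\le N$. To see this, take one column of a principal minor and expand its vector in a basis of $N$ other vectors $x_j$, $j\ne a$, containing the vectors of the remaining columns. This is possible because $s\ge N+2$, and the coefficients lie in $\mathcal O$.

Now suppose $\pi_{k-1}=\delta_{k-1}$, which holds for $k=1$. By Cramer's rule, $W$ is congruent over $\mathcal O$ to the direct sum of a principal block of size $k-1$ and its Schur complement $W'$. The block carries the $k-1$ largest elementary divisors, so the largest entry of $W'$ has size $\sigma_k$. The diagonal entries of $W'$ have size $\pi_k/\delta_{k-1}$, and the others have size $\pi'_k/\delta_{k-1}$. Hence $\pi_k'=\delta_k$.

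If also $\pi_k=\delta_k$, we continue from $k$. If not, a principal $2\times2$ minor of $W'$ has size $\sigma_k^2$, so $\pi_{k+1}=\delta_{k-1}\sigma_k^2\ge\delta_{k+1}$. Then $\pi_{k+1}=\pi'_{k+1}=\delta_{k+1}$, and we continue from $k+1$. This proves \eqref{eq:minors}.

{\bf Step four}: an upper bound on the volume. Replace the coefficients of $P$ by $P_{abc}=P(x_a,x_b,x_c)$, with $1\le a\le b\le c\le N$. This change is unimodular, because $x_1,\dots,x_N$ is a basis of $\mathcal O^N$. Order the coordinates as follows:
\begin{enumerate}
\item the vectors $x_1,\dots,x_N$;
\item the $P_{abc}$ with a repeated index;
\item the $P_{abc}$ with $a<b<c$, in lexicographic order;
\item the vectors $x_{N+1},\dots,x_s$.
\end{enumerate}
Take a triangular basis of $\mathcal D$ for this order. Each diagonal entry is the value, on one coordinate, of some $\xi\in\mathcal D$ that kills all earlier coordinates.

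The coordinates in the first two groups have absolute value at most one. So their diagonal entries do too.

For $P_{abc}$ in the third group, let $W_0$ be the principal submatrix of $W$ on the $b$ indices $\{1,\dots,b,c\}\setminus\{a\}$. Every entry of $W_0$ is an earlier coordinate, except the two entries equal to $P_{abc}$. So $\xi\det W_0$ is $\pm2\,\xi P_{abc}$ times a minor of size $\pi'_{b-1}$. Since $|\xi\det W_0|\le|\det W_0|\le\delta_b$, equation \eqref{eq:minors} gives
\[
|\xi P_{abc}|\le\delta_b/\delta_{b-1}=\sigma_b .
\]
There are $(b-1)(N-b)$ triples with middle index $b$.

In the fourth group $\xi$ kills $P$, so $\xi(\nabla P(x_i))=6H_i\,\xi x_i$. Hence $\|\xi x_i\|\le1$ and $\|H_i\,\xi x_i\|\le1$. Each of these $s-N$ vectors therefore contributes a factor at most $\prod_k\max(1,\sigma_k)^{-1}$.

Put $h_k=\log\max(1,\sigma_k)$. Together with \eqref{eq:vol}, these bounds give
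\begin{equation}\label{eq:contra}
0\le\sum_{k=1}^N\big[(k-1)(N-k)-(s-N)\big]\,h_k .
\end{equation}
The sum of the first $r$ brackets is
\[
r\Big[\frac{(r-1)(3N-2r-2)}6-(s-N)\Big]\le r\Big[\frac{(3N-4)^2}{48}+N-s\Big],
\]
which is negative by \eqref{eq:s}. The $h_k$ are nonnegative and nonincreasing, and $h_1>0$. Summation by parts shows that the right side of \eqref{eq:contra} is negative, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\mathcal B\subset(\mathbb C^N)^s$ be cut out by integer polynomials and contain no $Y^s$ with $Y$ irreducible and spanning. Then there is an $m$ with the following property. For every prime $p>m$, each set $S\subset\mathbb F_p^N$ such that $S^s$ contains no good tuple is covered by $m$ proper linear subspaces.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(p_m,S_m)$ for each $m$. A nonprincipal ultraproduct of the fields $\mathbb F_{p_m}$ has characteristic zero and embeds in $\mathbb C$. The ultraproduct $S$ of the sets $S_m$ satisfies $S^s\subset\mathcal B$.

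Each irreducible component $Y$ of the Zariski closure of $S$ then has $Y^s\subset\mathcal B$, so it is not spanning. Hence $S$ is covered by a finite number $m_0$ of proper subspaces. By \L o\'s's theorem, infinitely many $S_m$ are covered by $m_0$ proper subspaces. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $(\tau_1,\dots,\tau_s)$ be a good tuple of cosets of $p\mathbb Z_p^N$ in $\mathbb Z_p^N$. If $|f_i|\le1$ and $f_i$ is supported on $\tau_i$, then $\int_V\prod_i|\widehat f_i(P)|^2\,\dd P\le C_p$.
\end{lemma}

\begin{proof}
The compact set $\Omega=\prod\tau_i$ does not meet $\mathcal B$, so $\int_\Omega\|J\|^{-1}$ is finite by (S1). The product $\prod\widehat f_i$ is the Fourier transform of the image of $\prod f_i(x_i)\,\dd x$ under $\Phi=(\sum_ix_i^\alpha)_\alpha$.

Up to a null set, split $\Omega$ into pieces on each of which one minor $J_I$ is largest and nonzero. On one piece, fix the variables outside $I$. The map $x_I\mapsto\Phi$ is then locally invertible, and at most $3^{N_Q}$ to one by B\'ezout's theorem. By Plancherel's theorem and a change of variables, the integral over $x_I$ has squared $L^2(V)$ norm at most $3^{N_Q}\int\|J\|^{-1}\dd x_I$. Now apply the Cauchy--Schwarz inequality in the fixed variables, and sum over the pieces.
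\end{proof}

\begin{lemma}\label{lem:ineq}
If $R\ge R_0$, $a_1\ge\dots\ge a_N$ and $a_1\ge0$, then the function \eqref{eq:F} satisfies $F(a)\ge-Da_1$.
\end{lemma}

\begin{proof}
Put $d=R-R_0$ and $t=\lfloor d/2\rfloor$. Using $x_+=x+(-x)_+$ and $\sum_\alpha\alpha_i=R_0+N$, we have
\[
F(a)=\sum_\alpha(-a\cdot\alpha)_++\sum_i(2i-1-d)\,a_i .
\]
If $t\ge N$, every coefficient in the second sum is negative. Then $F(a)\ge N(N-d)a_1\ge-Da_1$.

Otherwise put $j=\max(t,1)$, and assign weights $\kappa_\alpha$ to the monomials as follows. Give weight $2/3$ to $z_iz_k^2$ for each ordered pair with $t<i,k\le N$ and $i+k\ge N+t+2$. If $d$ is even, add weight $1/3$ to $z_i^3$ for each $i>j$. All weights lie in $[0,1]$.

An index $i>t$ occurs in $i-t-1$ of these pairs in each position. Therefore $\sum_\alpha\kappa_\alpha\alpha_i$ equals $2i-1-d$ for $i>j$, and zero for $i\le j$. Since $(-a\cdot\alpha)_+\ge-\kappa_\alpha\,a\cdot\alpha$, we get
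\[
F(a)\ge\sum_{i\le j}(2i-1-d)\,a_i\ge j(j-d)\,a_1\ge-Da_1 .
\]
The middle inequality is an equality if $j=1$. If $j=t$, it holds because all the coefficients are negative.
\end{proof}

\section{Necessary standard results}\label{app:standard}

{\bf (S1) Integrability and resolution}~\cite{Igusa,KM,Wat}. Let $F_l$ be nonzero tuples of integer polynomials, and let $c_l\ge0$. Take a log resolution $\pi$ of the $F_l$ over $\mathbb Q$. For a divisor $E$ on it, let $A(E)$ be one plus the order of the Jacobian of $\pi$ along $E$. The \emph{non-klt locus} of $\prod\|F_l\|^{-c_l}$ is the union of the images $\pi(E)$ of the geometric divisors with
\[
A(E)\le\sum_lc_l\,\ord_EF_l .
\]
It is Zariski closed, defined over $\mathbb Q$, and independent of $\pi$. On the resolution the integrand is locally a monomial. So outside this locus the function is locally integrable over $\mathbb R$ and over every $\mathbb Q_p$.

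Conversely, suppose that the locus contains a point other than the origin. Choose a general algebraic point with nonzero image on one of these divisors. For every large prime $p$ that splits completely in its field of definition, it gives a $\mathbb Q_p$-point whose image has norm one. The $p$-adic integral diverges near this point. Hence convergence on the $p$-adic unit sphere for all large $p$ implies real local integrability away from the origin.

\medskip\noindent
{\bf (S2) Sublevel volumes}~\cite{Wat}. After resolving $\|\Phi\|^2$ and the $\lambda_i$ together, $\omega(\|\Phi\|\le t)$ is a finite sum of integrals of monomial weights over monomial sublevel sets. If $\Phi$ has a zero on $\Sigma$, then $0<\beta_\Sigma<\infty$, and this volume is asymptotic to $Ct^{\beta_\Sigma}(\log1/t)^{n-1}$ as $t\to0$, for an integer $n\ge1$.

\medskip\noindent
{\bf (S3) Koll\'ar--Shokurov connectedness}~\cite[Theorem 5.48]{KM}. Let $\pi:X'\to X$ be a proper birational morphism of smooth complex varieties. Let $\Xi$ be a $\mathbb Q$-divisor with simple normal crossings, such that $\pi_*\Xi$ is effective and $-(K_{X'}+\Xi)$ is $\pi$-nef. Then the union of the components of $\Xi$ with coefficient at least one is connected in a neighbourhood of every fibre.

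\medskip\noindent
{\bf (S4) Alexander--Hirschowitz theorem for cubics}~\cite{AH}. For $s$ general points of $\mathbb C^N$, the map $P\mapsto(\nabla P(x_i))_i$ on cubic forms has rank $\min(Ns,N_Q)$, except when $N=5$ and $s=7$. Our values of $s$ satisfy $Ns\ge N_Q$ and avoid this exception.

\end{document}
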